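\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{An Elementary Proof of Distributional Borel Summability
for Odd Anharmonic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A short proof is given of Caliceti's theorem that the Rayleigh--Schr\"odinger series of an odd anharmonic oscillator with real coupling has the real part of the resonance as its distributional Borel sum. It rests on one estimate for an ordinary differential equation, which compares the resonance with Dirichlet eigenvalues on finite intervals.
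\end{abstract}

\section{Introduction and statement of the theorem}

The odd anharmonic oscillators
\begin{equation}
H(\beta)=p^2+x^2+\beta x^{2k+1},\qquad p=-i\,d/dx,\quad k=1,2,\ldots
\end{equation}
are among the simplest operators in $L^2(\R)$ for which a perturbation turns bound states into resonances. Their rigorous perturbation theory goes back to Caliceti, Graffi and Maioli \cite{CGM}. Fix $k$ and an integer $j\ge0$. We take from \cite{CGM} only two facts, which serve to define the objects under study.
\begin{enumerate}
\item For $\im\beta>0$ and $|\beta|$ small, $H(\beta)$ with domain $D(p^2)\cap D(x^{2k+1})$ has an eigenvalue $E_j(\beta)$ near $2j+1$, holomorphic in $\beta$.
\item As $\beta\to0$ along the positive imaginary axis, $E_j(\beta)$ has the Rayleigh--Schr\"odinger series $\sum_s a_s\beta^s$ as its asymptotic expansion. The $a_s$ are real and $a_0=2j+1$.
\end{enumerate}
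For real $\beta\ne0$ the resonance $E_j(\beta)$ is defined by analytic continuation from $\im\beta>0$; the existence of the continuation is reproved below. Ordinary Borel summation fails for such $\beta$, because the Borel transform is singular on the positive axis. Caliceti, Grecchi and Maioli \cite{DBS} proposed to integrate its boundary value distribution instead. The following result is Theorem 1.1 of Caliceti \cite{Ca}.

\begin{theorem}\label{main}
Let $q=(2k-1)/2$, and write $E_j(\beta)=f_j(\beta)+ig_j(\beta)$ for small real $\beta\neq0$, with $f_j,g_j$ real.
\begin{itemize}
\item[(i)] The series
\[
B_j(t)=\sum_{s=0}^\infty\frac{a_s}{\Gamma(qs+1)}\,t^s
\]
converges near $0$ and continues holomorphically to the part of a neighbourhood of $\R_+$ that lies in $\im t>0$.
\item[(ii)] The distributions $B_j(t\pm i0)$ exist on all of $\R_+$. For $|\beta|$ small,
\begin{equation}\label{sum}
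f_j(\beta)=\frac1{q|\beta|}\int_0^\infty PP(B_j(t))\,
e^{-(t/|\beta|)^{1/q}}\Bigl(\frac t{|\beta|}\Bigr)^{-1+1/q}dt,
\end{equation}
where $PP(B_j(t))=\frac12\bigl(B_j(t+i0)+\overline{B_j(t+i0)}\bigr)$.
\item[(iii)] $f_j$ is even and $g_j$ is odd.
\end{itemize}
\end{theorem}

\begin{remark}\label{meaning}\leavevmode
\begin{enumerate}
\item With $t=\tau^q$ and $\zeta=|\beta|^{-1/q}$, the right side of (\ref{sum}) is $\zeta\int_0^\infty T(\tau)e^{-\zeta\tau}d\tau$, where the distribution $T(\tau)=PP(B_j(\tau^q))$ is a continuous function near $0$. At infinity this is an improper integral, which we take with smooth cut-offs:
\begin{equation}\label{cut}
\lim_{m\to\infty}\langle T,\zeta e^{-\zeta\tau}\chi_m\rangle,\qquad
\chi_m(\tau)=\int_\tau^\infty\mu^{*m}(\sigma)\,d\sigma .
\end{equation}
Here $\mu\in C_0^\infty(0,\infty)$ is any fixed probability density and $\mu^{*m}$ is its $m$-th convolution power. The value will not depend on $\mu$, although the bound on $|\beta|$ may. The $\chi_m$ equal $1$ on intervals exhausting $\R_+$, and each of their derivatives is bounded uniformly in $m$. Hence (\ref{cut}) is the usual Laplace transform whenever $e^{-c\tau}T$ is tempered for some $c<\zeta$.
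\item As in \cite{Ca}, statement (ii) concerns real $\beta$. The general scheme of \cite{DBS} also has the integral converge in a complex Nevanlinna disk $\re\beta^{-1/q}>R$. We do not claim this. Remark \ref{nodisk} shows that for $k=1$ it contradicts the known formula for the width of the resonance.
\end{enumerate}
\end{remark}

The argument of \cite{Ca}, the only earlier one known to us, combines quadratic operator estimates, a complex distortion, two applications of the stability theory of \cite{HV}, factorial remainder bounds, and the summability criterion of \cite{DBS}. None of these is needed here. The proof has two steps. In Section 2 we continue $E_j$ and show, by the same estimate, that it is exponentially close to Dirichlet eigenvalues whose perturbation series converge. In Section 3 we write $B_j$ as a contour integral and obtain (\ref{sum}) as a residue.

Several of the devices are classical. The description of eigenvalues by asymptotic values of a ratio of solutions comes from Nevanlinna's theory (see \cite{Si,EG}). The first half of Lemma \ref{ray} is a form of Weyl's disk estimate \cite{We}, and the rotation angle $\theta$ is that of \cite[Remark 3.2]{Ca}. Cutting off large $x$ to make a perturbation series converge is a familiar idea \cite{Me}. Logarithmic contours are standard for distribution semigroups \cite{Ch}, and cut-offs built from repeated convolutions are those of Ehrenpreis (see \cite[\S\S1.3--1.4]{Ho}).

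\section{Analytic continuation and Dirichlet approximation of the eigenvalues}

Set $n=2k+1=2q+2$ and $L=4(2n)^{1/q}$. On the Riemann surface of the logarithm we write
\begin{equation}\label{theta}
\beta=i\rho e^{-in\theta},\qquad \rho>0,\quad|\theta|<\pi/4,\qquad \epsilon=\cos2\theta .
\end{equation}
Thus $\beta x^n$ is purely imaginary on the line $e^{i\theta}\R$. For large integers $N$, and a constant $K$ fixed below, consider the disks and sectors
\[
\Delta_N=\{|\beta|<(LN)^{-q}\},\qquad
S_N=\{\beta:\ \rho<(LN)^{-q},\ \epsilon N>K\log N\}.
\]
Each $S_N$ contains all small $\beta\neq0$ with $0\le\arg\beta\le\pi$. In this section the positive constants $C,c$ depend only on $j$ and $k$.

\begin{theorem}\label{approx}
There is $K>0$ such that, for all large $N$, $E_j$ continues holomorphically to $S_N$ and there is a holomorphic function $E^N$ on $\Delta_N$ with
\begin{align}
|E^N-E^{N-1}|&\le Ce^{-N/4}\quad\text{on }\Delta_N,\label{box}\\
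|E_j-E^N|&\le Ce^{-\epsilon N/4}\quad\text{on }S_N.\label{res}
\end{align}
All these functions are bounded by $M=2j+2$, and $E_j(i\rho)$ is real for small $\rho$.
\end{theorem}

The proof requires two lemmas. Let $\lambda$ lie in the disk $D=\{|\lambda-2j-1|<1\}$. Let $u,v$ be the solutions of
\begin{equation}\label{ode}
\psi''=(x^2+\beta x^n-\lambda)\psi
\end{equation}
with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$, in this order if $j$ is even and in the opposite order if $j$ is odd. They are entire in $(x,\beta,\lambda)$. We regard
\[
F(x)=F(x;\beta,\lambda)=u(x)/v(x)
\]
as a point of the Riemann sphere, with the distance $\dist$ given by the metric $|dF|/(1+|F|^2)$. Since the Wronskian is $\pm1$,
\[
F^\#:=\frac{|F'|}{1+|F|^2}=\frac1{|u|^2+|v|^2}.
\]
So $F$ is almost constant wherever some normalized solution is large.

\begin{lemma}\label{ray}
Let $\kappa=\cos2\phi>0$ and $0<R<R'\le\infty$. Assume that $\kappa R^2\ge4M$, that $|\beta|R^{2q}\le1/2$, and that
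\begin{equation}\label{good}
|\re(\beta x^n)|\le\kappa r^2/2\qquad\text{for }x=re^{i\phi},\ 0\le r<R'.
\end{equation}
Then, with $\nu>0$ depending only on $j$ and $k$,
\[
\int_R^{R'}F^\#(re^{i\phi})\,dr\le R^{2\nu}e^{-\kappa R^2/2}.
\]
\end{lemma}

\begin{proof}
Put $r_0=2\sqrt{M/\kappa}\le R$. For $y(r)=\psi(re^{i\phi})$, equation (\ref{ode}) reads $y''=e^{2i\phi}(x^2+\beta x^n-\lambda)y$. Choose the solution with $y(r_0)=1$, $y'(r_0)=e^{2i\phi}$.

First we show that $y$ grows beyond $r_0$. The function $J=\re(e^{-2i\phi}y'\bar y)$ satisfies $J(r_0)=1$ and, on $[r_0,R')$,
\[
J'=\kappa|y'|^2+\re(x^2+\beta x^n-\lambda)|y|^2
\ge\kappa\Bigl(|y'|^2+\frac{r^2}4|y|^2\Bigr)\ge\kappa r|J|.
\]
Hence $J(r)\ge e^{\kappa r^2/2-2M}$. Moreover $|y|^{-2}\le|y'|^2/J^2\le J'/(\kappa J^2)$, so
\begin{equation}\label{out}
\int_R^{R'}\frac{dr}{|y|^2}\le\frac1{\kappa J(R)}\le CR^2e^{-\kappa R^2/2}.
\end{equation}

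Next we bound the Cauchy data of $y$ at $0$. Write the equation as $y''=(Z-U)y$, where
\begin{align*}
U&=1+r^2+\sin2\phi\,\im(\beta x^n),\\
Z&=1-e^{2i\phi}\lambda+\kappa(2x^2+\beta x^n)+i\sin2\phi\,\re(\beta x^n).
\end{align*}
On $[0,r_0]$ we have $|\beta x^n|\le r^2/2$ and $\kappa r^2\le4M$. Therefore $U\ge1+r^2/2$, $|U'|\le Cr$ and, by (\ref{good}), $|Z|\le C$. The energy $I=|y'|^2+U|y|^2$ thus satisfies
\[
|I'|=\bigl|2\re(Zy\bar y')+U'|y|^2\bigr|\le\frac{C}{1+r}\,I ,
\]
and $|y(0)|^2+|y'(0)|^2=I(0)\le(1+r_0)^CI(r_0)\le R^{C'}$, since $R\ge2$.

By the Cauchy--Schwarz inequality $|y|^2\le I(0)(|u|^2+|v|^2)$, that is, $F^\#\le I(0)/|y|^2$. The lemma now follows from (\ref{out}).
\end{proof}

From now on $K=4\nu$.

\begin{lemma}\label{move}
Let $N$ be large and $\lambda\in D$.
\begin{itemize}
\item[(a)] If $\beta\in\Delta_N$, then $\dist\bigl(F(\pm\sqrt{N+1}),F(\pm\sqrt N)\bigr)\le e^{-N/4}$.
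\item[(b)] If $\beta\in S_N$, the limits $F_\pm=\lim_{r\to\infty}F(\pm re^{i\theta})$ exist, and
\[
\dist\bigl(F(\pm re^{i\theta}),F(\pm\sqrt N)\bigr)\le4e^{-\epsilon N/4}
\qquad\text{for }r\ge2\sqrt N.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses of Lemma \ref{ray} are unchanged by $\phi\mapsto\phi+\pi$, so we treat the plus sign. Take $R=\sqrt N$. By the choice of $L$, $|\beta|r^{2q}\le1/(2n)$ for $r\le2R$. Part (a) follows from the lemma with $\phi=0$, $R'=2R$.

For (b), let $\phi$ lie between $0$ and $\theta$. Then $\kappa\ge\epsilon$ and $|\phi-\theta|\le\pi/4-|\phi|\le\kappa$, so
\[
|\re(\beta x^n)|=\rho r^n|\sin n(\phi-\theta)|\le\kappa r^2/2
\]
for $r\le2R$, and for all $r$ if $\phi=\theta$. Lemma \ref{ray} applies with $R'=2R$ for all these $\phi$, and with $R'=\infty$ for $\phi=\theta$. Each of the integrals is at most
\[
N^\nu e^{-\epsilon N/2}\le e^{-\epsilon N/4}=:\eta .
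\]
In particular $F_+$ exists. Integrating over $\phi$ and using Fubini's theorem, we find $r_1\in[R,2R]$ such that $\int F^\#|dx|\le\pi\eta/2$ along the circular arc from $r_1$ to $r_1e^{i\theta}$. The image under $F$ of the path $R\to r_1\to r_1e^{i\theta}\to re^{i\theta}$ therefore has length at most $4\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Suppose that $F^\#$ is integrable along a ray on which a solution $\psi=\alpha u-\alpha'v\not\equiv0$ is bounded. Then
\begin{equation}\label{value}
F\to\alpha'/\alpha\quad\text{along the ray},
\end{equation}
because $|\alpha F-\alpha'|^2/(1+|F|^2)=|\psi|^2F^\#$ is integrable and has a limit.

For $\beta=0$, Lemma \ref{ray} applies on both real half-lines with $R'=\infty$. The solution that decays at $+\infty$ is Weber's function, for which $\psi'(0)/\psi(0)=-2\Gamma(\frac{3-\lambda}4)/\Gamma(\frac{1-\lambda}4)$ \cite[\S12.2]{NIST}. By (\ref{value}) and parity,
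\[
F(\pm\infty;0,\lambda)=\pm w(\lambda),\qquad
w(\lambda)=\left(\frac{2\Gamma(\frac{3-\lambda}4)}{\Gamma(\frac{1-\lambda}4)}\right)^{(-1)^j}.
\]
The function $w$ is holomorphic on $\overline D$, and its only zero there is a simple one at $2j+1$.

We claim that $F(\pm\sqrt N;\beta,\lambda)\to\pm w(\lambda)$ as $N\to\infty$, uniformly on $\Delta_N\times D$. Fix a large $m$. By Lemma \ref{move}(a), these two points are within distance $Ce^{-m/4}$ of $F(\pm\sqrt m;\beta,\lambda)$ and $F(\pm\sqrt m;0,\lambda)$ respectively. The distance between the latter two tends to $0$ with $\beta$, uniformly in $\lambda$. Since $m$ is arbitrary, the claim follows.

For large $N$, all values of $F$ in Lemma \ref{move} thus lie in a fixed bounded set, where spherical and Euclidean distances are comparable. Put
\[
W_N=F(\sqrt N)-F(-\sqrt N)\ \text{ on }\Delta_N\times D,\qquad
W=F_+-F_-\ \text{ on }S_N\times D.
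\]
Both are holomorphic. For $W$ this follows from Montel's theorem: $F_\pm$ is the pointwise limit, as $r\to\infty$, of the uniformly bounded holomorphic functions $F(\pm r(i/\beta)^{1/n};\beta,\lambda)$.

Both functions are also uniformly close to $2w$ when $N$ is large. By Rouch\'e's theorem each has exactly one zero in $D'=\{|\lambda-2j-1|<1/2\}$, and this zero is holomorphic in $\beta$. Call the zeros $E^N(\beta)$ and $E(\beta)$. (The first is a Dirichlet eigenvalue on $[-\sqrt N,\sqrt N]$; the second does not depend on $N$.) The maximum principle for $(\lambda-E^N)/W_N$ gives
\[
|\lambda-E^N(\beta)|\le C|W_N(\beta,\lambda)|,\qquad\lambda\in D'.
\]
By Lemma \ref{move}, $|W_N-W_{N-1}|\le Ce^{-N/4}$ and $|W_N-W|\le Ce^{-\epsilon N/4}$. Taking $\lambda=E^{N-1}$ and $\lambda=E$, we obtain (\ref{box}), and (\ref{res}) with $E$ in place of $E_j$.

Finally let $\beta=i\rho$ be small, so that $\theta=0$. Eigenfunctions of $H(i\rho)$ belong to $D(p^2)$ and are therefore bounded. By (\ref{value}), every eigenvalue in $D'$ is a zero of $W$. Now $E_j(i\rho)$ is such an eigenvalue, and so is $\overline{E_j(i\rho)}$, by the symmetry $\psi(x)\mapsto\overline{\psi(-x)}$. Both must equal $E(i\rho)$. Thus $E_j(i\rho)$ is real and $E$ is the analytic continuation of $E_j$.
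\end{proof}

\section{The Borel transform on a logarithmic contour and distributional summability}

We first obtain $B_j$ near the origin. Write $E^N(\beta)=\sum_sa_{N,s}\beta^s$, and let $B^N(t)=\sum_sa_{N,s}t^s/\Gamma(qs+1)$, an entire function.

\begin{lemma}\label{disk}
The series $B_j(t)$ converges for $|t|<(16L)^{-q}$, and $B^N\to B_j$ there.
\end{lemma}

\begin{proof}
Cauchy's inequalities and (\ref{box}) give
\[
|a_{N,s}|\le M(LN)^{qs},\qquad|a_{N,s}-a_{N-1,s}|\le Ce^{-N/4}(LN)^{qs}.
\]
Since $(N/8)^{qs}\le e^{N/8}\Gamma(qs+1)$, we have $|B^N-B^{N-1}|\le Ce^{-N/8}\sum_s2^{-qs}$ on the stated disk. So $B^N$ converges uniformly there, and $a_{N,s}=a_s^*+O(e^{-N/8})$ for each $s$, with some limit $a_s^*$. Use (\ref{res}) with $\beta=i\rho$ and $N=\lfloor\rho^{-1/(2q)}\rfloor$. As $(LN)^q\rho=O(\rho^{1/2})$, it gives
\[
E_j(i\rho)=\sum_{s<m}a_s^*(i\rho)^s+O(\rho^{m/2})\qquad\text{for every }m.
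\]
Asymptotic expansions are unique, so $a_s^*=a_s$.
\end{proof}

Now put $G(z)=E_j(z^{-q})$ and $\delta=\pi/n$. If $\beta=z^{-q}$ with $-\frac\pi2-\delta\le\arg z<\frac\pi2$, then (\ref{theta}) holds with
\begin{equation}\label{eps}
\epsilon=\sin\Bigl(\frac{2q}n\Bigl(\frac\pi2-\arg z\Bigr)\Bigr)\ge c\Bigl(\frac\pi2-\arg z\Bigr).
\end{equation}
Thus $\epsilon|z|\ge c\re z$ if $\arg z\ge0$, and $\epsilon\ge c$ otherwise. Apply Theorem \ref{approx} with $N=\lfloor|z|/2L\rfloor$. It shows that $G$ is holomorphic and bounded for large $z$ in this sector, provided $\re z>C\log|z|$ when $\arg z\ge0$.

Let $\mathcal C$ be the contour, oriented upwards, made of the two curves
\[
z=A+\sigma e^{-i(\pi/2+\delta)},\qquad z=A+A\log(1+\sigma)+i\sigma\qquad(\sigma\ge0).
\]
Fix $A$ so large that $G$ is holomorphic and bounded on $\mathcal C$ and to its right. Define
\begin{equation}\label{b}
b(\tau)=\frac1{2\pi i}\int_{\mathcal C}e^{z\tau}G(z)\,\frac{dz}z,\qquad0<\arg\tau<\delta.
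\end{equation}
On the two curves $|e^{(z-A)\tau}|$ equals, respectively,
\begin{equation}\label{kernel}
e^{-\sigma|\tau|\sin(\delta-\arg\tau)}\qquad\text{and}\qquad
(1+\sigma)^{A\re\tau}e^{-\sigma\im\tau},
\end{equation}
so $b$ is holomorphic.

\begin{lemma}\label{same}
$b(\tau)=B_j(\tau^q)$ for small $\tau$ with $0<\arg\tau<\delta$.
\end{lemma}

\begin{proof}
It suffices to take $\arg\tau=\delta/2$. For large $N$, deform $\mathcal C$ into the contour $\mathcal C_N$ formed by the half-lines $\arg(z\tau)=\pm(\pi/2+\delta/4)$, $|z|\ge2LN$, and the circular arc joining them through $2LN$. This is allowed because $e^{z\tau}$ decays exponentially between the two contours. On $\mathcal C_N$ the series for $E^N(z^{-q})$ converges uniformly, so Hankel's formula for $1/\Gamma$ gives
\[
B^N(\tau^q)=\frac1{2\pi i}\int_{\mathcal C_N}e^{z\tau}E^N(z^{-q})\,\frac{dz}z .
\]
By (\ref{eps}), on $\mathcal C_N$ we have $\epsilon\ge c$ and $z^{-q}\in S_N$. Hence (\ref{res}) yields
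\[
|b(\tau)-B^N(\tau^q)|\le C_\tau e^{(2L|\tau|-c/4)N}.
\]
For small $\tau$, let $N\to\infty$ and use Lemma \ref{disk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemmas \ref{disk} and \ref{same}, $B_j$ is holomorphic near $0$, and $b(t^{1/q})$ continues it to the sector $0<\arg t<q\delta$.

(iii) Since $E_j$ is real on the imaginary axis, the identity theorem gives $E_j(-\bar\beta)=\overline{E_j(\beta)}$ for small $\beta$ with $0\le\arg\beta\le\pi$. For real $\beta$ this is (iii).

(ii) By (\ref{kernel}), near each point of $(0,\infty)$ we have $b(\tau)=O((\im\tau)^{-l})$ for some integer $l$. Integrating $l+1$ times, we see that $b$ is locally a derivative of finite order of a holomorphic function continuous up to the real axis. Hence $b(\tau+i0)$ exists as a distribution, is the limit of $b(e^{i\gamma}\tau)$ as $\gamma\downarrow0$, and corresponds under $t=\tau^q$ to the boundary value $B_j(t+i0)$. As the $a_s$ are real, reflection gives $B_j(t-i0)=\overline{B_j(t+i0)}$.

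Let $\varphi\in C^\infty[0,\infty)$ have bounded support, and put $\hat\varphi(z)=\int_0^\infty e^{z\tau}\varphi(\tau)\,d\tau$. For $0<\gamma<\delta$ we have $\re(e^{i\gamma}z)\le-c_\gamma|z|$ far out on $\mathcal C$, so Fubini's theorem gives
\[
\int_0^\infty b(e^{i\gamma}\tau)\varphi(\tau)\,d\tau
=\frac1{2\pi i}\int_{\mathcal C}\hat\varphi(e^{i\gamma}z)G(z)\,\frac{dz}z .
\]
Moreover $\re(e^{i\gamma}z)\le A+A\log(1+|z|)$ on $\mathcal C$. So, for $\tau$ in a bounded interval of $\R_+$, there is an integer $l$ with
\begin{equation}\label{poly}
|\exp(e^{i\gamma}z\tau)|\le C|z|^l,\qquad z\in\mathcal C,\quad0\le\gamma<\delta.
\end{equation}
Integrating by parts $l+1$ times, we get $|\hat\varphi(e^{i\gamma}z)|\le C_\varphi/|z|$. By dominated convergence,
\begin{equation}\label{pair}
\langle b(\tau+i0),\varphi\rangle=\frac1{2\pi i}\int_{\mathcal C}\hat\varphi(z)G(z)\,\frac{dz}z .
\end{equation}

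Take $\varphi=\zeta e^{-\zeta\tau}\chi_m$ as in (\ref{cut}), with $\zeta=|\beta|^{-1/q}>A$. One integration by parts gives
\[
\hat\varphi(z)=\zeta\,\frac{1-\hat\mu(z-\zeta)^m}{\zeta-z}.
\]
By (\ref{poly}) on the support of $\mu$ and $l$ integrations by parts,
\[
\sup_{z\in\mathcal C}|\hat\mu(z-\zeta)|\le C\bigl\|(e^{-\zeta\tau}\mu)^{(l)}\bigr\|_{L^1}.
\]
The right side tends to $0$ as $\zeta\to\infty$, because $\mu$ vanishes near $0$. It is thus at most $1/2$ for small $|\beta|$, and (\ref{pair}) becomes
\[
\langle b(\tau+i0),\zeta e^{-\zeta\tau}\chi_m\rangle
=\frac1{2\pi i}\int_{\mathcal C}\frac{\zeta\,G(z)}{z(\zeta-z)}\,dz+O(2^{-m}).
\]
Closing the contour to the right, where $G$ is bounded, shows that the first term equals $G(\zeta)=E_j(|\beta|)$. Let $m\to\infty$ and take real parts. In view of (iii), this proves (\ref{sum}) for both signs of $\beta$.
\end{proof}

\begin{remark}
Taking imaginary parts in the last step recovers $g_j$. The series therefore determines the width of the resonance as well as its position.
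\end{remark}

\begin{remark}\label{nodisk}
The logarithmic part of $\mathcal C$ cannot be replaced by a vertical line. This remark is not used above, and it relies on the standard WKB formula for the width of the cubic oscillator, which we quote from \cite{Al,JSZ}: for $k=1$,
\[
|\im G(z)|\sim c_j\,z^{j+1/2}e^{-8z/15}\qquad(z=\beta^{-2}\to+\infty,\ c_j>0).
\]
Suppose that $G$ extended holomorphically to a half-plane $\re z\ge R$, that is, to a Nevanlinna disk. It would remain an eigenvalue of $e^{-2i\theta}p^2+e^{2i\theta}x^2+i\rho x^3$, since these eigenvalues are the zeros of a holomorphic function of $(\beta,\lambda)$ \cite{Si}. The real part of this operator is $\epsilon(p^2+x^2)$, so $\re G>0$. Hence
\[
h(z)=\frac1{1+G(z)}-\frac1{1+\overline{G(\bar z)}}
\]
is holomorphic, with $|h|\le2$. For $0<\alpha<8/15$, the function $e^{\alpha z}h(z)$ is bounded on $[R,\infty)$. The Phragm\'en--Lindel\"of theorem, applied in the two quadrants and then in the half-plane, bounds it by $2e^{\alpha R}$. Letting $\alpha\uparrow8/15$ contradicts the factor $z^{j+1/2}$.

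Nor can $f_j(z^{-q})$ extend to such a half-plane, because $2f_j(z^{-q})-\overline{G(\bar z)}$ would then extend $G$ to the upper quadrant. So (\ref{sum}) cannot be read as the Laplace transform of a distribution of exponential growth, and a convention at infinity such as (\ref{cut}) is needed.

The width formula is thus incompatible with the intermediate Theorem 3.1 of \cite{Ca}, which asserts analyticity in a Nevanlinna disk. The difficulty appears to lie in Lemma 3.6 there, whose proof does not estimate the kinetic term on the interval where the distortion is switched off.
\end{remark}

\end{document}
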